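\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},width=400pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\mH}{\mathbb H}
\newcommand{\mT}{\mathbb T}
\newcommand{\mK}{\mathbb K}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\sM}{\mathsf M}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\tr}{\operatorname{tr}}

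\begin{document}
\title[Coideal subalgebras and unequal parameters]{Coideal subalgebras, parameter shifts and the geometry of Kazhdan--Lusztig polynomials with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit linear map which produces the Kazhdan--Lusztig basis of type $\mathrm B_n$ with parameters $(a,b+a)$ from the one of type $\mathrm B_{2n}$ with parameters $(a,b)$. It is a contraction with a one-dimensional representation of a coideal subalgebra. As an application we obtain a geometric interpretation of the Kazhdan--Lusztig polynomials of type $\mathrm B$ whenever $b/a$ is an integer or a half-integer. This covers all Hecke algebras of type $\mathrm B$ attached to unipotent representations of finite classical groups.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{KL} the Kazhdan--Lusztig polynomials of a Weyl group were identified with the Poincar\'e polynomials of stalks of intersection cohomology sheaves. Lusztig, \cite{Lu83}, defined these polynomials also for unequal parameters. He showed that they are given by traces on such stalks if the parameters come from a diagram automorphism. Many Hecke algebras occurring in representation theory are however not of this form. In type $\mathrm B_n$, with weight $b$ on the special generator and weight $a$ on the others, one obtains in this way only the ratios $b/a\in\{\frac12,1,\frac32,2\}$. In contrast, the unipotent cuspidal representations of finite classical groups produce every positive ratio in $\frac12\mZ$, see \cite[Chapter 13]{Carter}.

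The problem of describing the polynomials geometrically for these parameters was raised in \cite[Chapter 27]{Lu03}. Lusztig proposed there a conjectural answer in terms of parabolic character sheaves, and he worked out the example $\mathrm B_2\subset\mathrm B_4$ in \cite{Lu16}. Combinatorial formulas are known for the quotient $(\mathrm B_n,\mathrm A_{n-1})$, \cite{Shigechi}, and an approach to unequal parameters through gradings on the Hecke category was recently initiated in \cite{AE}. As far as we know, no geometric description has been established in arbitrary rank for any ratio $b/a>2$. In this paper we give one for all ratios in $\frac12\mZ$, using only Schubert varieties of types $\mathrm D$ and $\mathrm A$.

Our method comes from the work \cite{ES} of Ehrig and Stroppel. They realize a level two algebra with an arbitrary integral parameter inside category $\mathcal O$ of type $\mathrm D$ in large rank. The parameter is carried by one special module, which they tensor with copies of the natural representation. The translation functors generate a coideal subalgebra. It is Schur--Weyl dual to the Hecke algebra of type $\mathrm B$ with $b=0$, and it determines the bar involution. We apply these ideas to the Hecke algebra itself. The special module is now a one-dimensional module for the coideal subalgebra. Tensoring with it replaces $b$ by $b+a$, and the coideal generators force this to respect the bar involutions. It then remains to control degrees and denominators, which we do on an explicit submodule.

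To state the results, write the elements of the Weyl group $W_n$ as words in the letters $\pm1,\ldots,\pm n$, and let $u_j=(-j,\ldots,-1,j+1,\ldots,n)$. We keep $a>0$ fixed and denote the Kazhdan--Lusztig polynomials by $p^b_{x,y}$. For concatenated words there are also the \emph{relative} polynomials $h^b_{u'|x,\,u|y}$ in the sense of Geck, \cite{Geck}, see Section~\ref{sec:relative}. We start with a recursion in the parameter.

\begin{intro}[see Theorem~\ref{thm:shift} and Corollary~\ref{cor:rec}]\label{thm:A}
Let $b\in\mR$, and let $r$ be the number of $j\in\{0,\ldots,n-1\}$ with $ja<b$. Then for $x,y\in W_n$
\[
p^{b+a}_{x,y}=\begin{cases}
h^b_{u_r|x,\,u_r|y}+(-1)^r\,h^b_{u_{r+1}|x,\,u_r|y}&\text{if }b\in\{0,a,\ldots,(n-1)a\},\\
h^b_{u_r|x,\,u_r|y}&\text{otherwise.}
\end{cases}
\]
\end{intro}

The relative polynomials satisfy the same recursion, so it can be iterated. Starting from $b=0$ we reach all integral ratios.

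\begin{intro}[see Theorem~\ref{thm:iterate}]\label{thm:B}
Let $(a,b)=(1,k)$ with $k\in\mZ_{\geq1}$. Then $p^k_{x,y}$ is an explicit linear combination of ordinary Kazhdan--Lusztig polynomials of type $\mathrm D_{(k+1)n}$. The coefficients are signed powers of $v^{-1}$ and do not depend on $x$ and $y$.
\end{intro}

The relative polynomials for $b=0$ and $b=a/2$ have a geometric meaning. This gives our main application.

\begin{intro}[see Theorem~\ref{thm:geo}]\label{thm:C}
Let $x,y\in W_n$ and $k\in\mZ_{\geq1}$.
\begin{enumerate}[(1)]
\item Let $(a,b)=(1,k)$. Attached to $y$ is a simple perverse sheaf on the flag variety of $\mathrm O_{2(k+1)n}$, and attached to $x$ is an embedded copy of the flag variety of $\mathrm O_{2kn}$. Each coefficient of $p^b_{x,y}$ is an explicit signed sum of at most $2^{k-1}$ multiplicities of simple perverse sheaves in the restriction of this sheaf to this subvariety.
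\item Let $(a,b)=(2,2k+1)$. Each coefficient of $p^b_{x,y}$ is the trace of an involution on a single such multiplicity space, now for the flag varieties of $\mathrm{GL}_{2(k+1)n}$ and $\mathrm{GL}_{2kn}$.
\end{enumerate}
\end{intro}

For the remaining ratios the recursion implies a periodicity.

\begin{intro}[see Theorem~\ref{thm:period}]\label{thm:D}
Let $b\notin a\mZ$. Taken over all ranks and up to sign, the relative Kazhdan--Lusztig polynomials for $b$, for $-b$ and for $b+a$ are the same.
\end{intro}

The answer in Theorem~\ref{thm:C} has the shape expected by Lusztig, namely a signed count of simple perverse sheaves in a restriction. The varieties are different, however, and we do not prove his conjecture on parabolic character sheaves. Nor do we treat exceptional or affine Weyl groups, or give a geometric interpretation for $b/a\notin\frac12\mZ$.

Several ingredients have predecessors. Bar involutions for coideal subalgebras were found independently in \cite{ES} and \cite{BW}, and the duality for arbitrary $b$ is due to Bao, Wang and Watanabe, \cite{BWW}. Our map is modelled on Lusztig's transfer maps, \cite{Lu00}, \cite{SV}, see \cite{LW} for coideal subalgebras. Those contract with the top exterior power and keep the parameter, whereas we use the exterior power of half the dimension. Rectangular shapes were used by Orellana, \cite{Orellana}, to produce Hecke algebras of type $\mathrm B$ with special parameters from type $\mathrm A$. The elements $u_j$ play a central role in the asymptotic case, \cite{BI}. The geometric meaning of relative polynomials for equal parameters is due to Grojnowski and Haiman, \cite{GH}.

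\section{Basics}

\subsection{Hecke algebras}
Let $\cA$ be the ring of finite sums $\sum n_\gamma v^\gamma$ with $n_\gamma\in\mZ$ and $\gamma\in\mR$, and let $\mK$ be its field of fractions. The subgroups $\cA_{<0}$ and $\cA_{\leq0}$ are spanned by the $v^\gamma$ with $\gamma<0$ respectively $\gamma\leq0$. The bar involution is given by $\overline{v^\gamma}=v^{-\gamma}$. We fix a real number $a>0$ and put $q=v^a$. For $b\in\mR$ we put $Q=v^b$.

Let $W_N$ be the group of permutations $w$ of $\{\pm1,\ldots,\pm N\}$ with $w(-i)=-w(i)$, written as words $(w(1),\ldots,w(N))$. Right multiplication by the simple reflection $s_0$ negates the first letter, and $s_j$ for $j\geq1$ swaps the letters at positions $j$ and $j+1$. The latter generate the symmetric group $\mathfrak S_N$. The length is $\ell=\ell_0+\ell_1$, where $\ell_0$ counts the factors $s_0$ in a reduced expression, that is the negative letters.

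The Hecke algebra $\mH_N=\mH^b_N$ over $\mK$ has the standard basis $T_w$ and the quadratic relations
\[
(T_0-Q)(T_0+Q^{-1})=0,\qquad (T_j-q)(T_j+q^{-1})=0\quad(j\geq1).
\]
Its bar involution sends $T_j$ to $T_j^{-1}$. The Kazhdan--Lusztig basis element $c_y=\sum_x p^b_{x,y}T_x$ is the unique bar-invariant element in $T_y+\sum_x\cA_{<0}T_x$, see \cite[Chapter 5]{Lu03}, \cite{Bonnafe}. We will repeatedly use the argument which proves this uniqueness.

\begin{lemma}\label{lem:unique}
Consider a $\mK$-vector space with a finite basis whose elements have a length. Suppose that an antilinear involution sends each basis vector to itself plus a combination of shorter ones. Then an invariant vector with all coefficients in $\cA_{<0}$ is zero.
\end{lemma}
\begin{proof}
The coefficient of a longest basis vector which occurs is bar-invariant, and hence does not lie in $\cA_{<0}$.
\end{proof}

\begin{remark}\label{rem:typeD}
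For $b=0$ we have $T_0^2=1$. The elements $T_0T_1T_0,T_1,\ldots,T_{N-1}$ generate the equal parameter Hecke algebra of type $\mathrm D_N$, as in \cite{ES}, and $c_{ws_0}=c_wT_0$. Hence $p^0_{x,y}$ is zero if $\ell_0(x)\not\equiv\ell_0(y)\bmod2$, and is otherwise an ordinary Kazhdan--Lusztig polynomial of type $\mathrm D_N$.
\end{remark}

\subsection{Words and tensor space}
Fix $m\geq1$ and the alphabet $I=\{\pm1,\ldots,\pm m\}$. The group $W_N$ acts from the right on words $f\in I^N$. The \emph{weight} of $f$ is $(\mu_1,\ldots,\mu_m)$, where $\mu_j$ counts the letters $\pm j$. Each orbit consists of all words of one weight. It contains a unique \emph{sorted} word $f^\circ$, meaning that $0<f^\circ_1\leq\cdots\leq f^\circ_N$, whose stabilizer is a Young subgroup $\mathfrak S_\mu$. The coset $\{w\mid f^\circ w=f\}$ has a longest element $\hat f$, and its shortest element has length
\begin{equation}\label{eq:length}
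\ell(f)=\#\{i<j\mid f_i>f_j\}+\#\{i\leq j\mid f_i+f_j<0\}.
\end{equation}

Let $V$ have the basis $e_i$, $i\in I$. The space $\mT_N=\mT^b_N=V^{\otimes N}$ has the basis $e_f$, $f\in I^N$. It is a right $\mH_N^b$-module via
\begin{align*}
e_fT_j&=\begin{cases}e_{fs_j}&\text{if }f_j<f_{j+1},\\ q\,e_f&\text{if }f_j=f_{j+1},\\ e_{fs_j}+(q-q^{-1})e_f&\text{if }f_j>f_{j+1},\end{cases}\\
e_fT_0&=\begin{cases}e_{fs_0}&\text{if }f_1>0,\\ e_{fs_0}+(Q-Q^{-1})e_f&\text{if }f_1<0.\end{cases}
\end{align*}
Its weight spaces are the parabolic modules of \cite{Deodhar}, and we recall the standard facts about them. There is a unique bar involution on $\mT_N$ which is compatible with the one on $\mH_N$ and fixes $e_f$ for sorted $f$. It is unitriangular with respect to the length. The \emph{canonical basis} element
\[
c_g=c_g^b=\sum_f p^b_{f,g}\,e_f
\]
is the unique bar-invariant vector in $e_g+\sum_f\cA_{<0}e_f$. Apart from $g$, only shorter words of the same weight occur in it. The weight space for $\mu$ embeds into $\mH_N$ via
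\begin{equation}\label{eq:embed}
e_f\longmapsto\sum_{t\in\mathfrak S_\mu}q^{-\ell(t)}T_{t\hat f},\qquad\text{and then}\qquad c_g\longmapsto c_{\hat g}.
\end{equation}
In particular $p^b_{f,g}=p^b_{\hat f,\hat g}$ for words of the same weight, and for $m=N$ the weight space $(1,\ldots,1)$ is $\mH_N$ itself.

The map $e_f\mapsto(-1)^{\ell_0(f)}e_f$, where $\ell_0(f)$ counts the negative letters, is compatible with the isomorphism $\mH^b_N\cong\mH^{-b}_N$ given by $T_0\mapsto-T_0$. Hence
\begin{equation}\label{eq:sign}
p^{-b}_{f,g}=(-1)^{\ell_0(f)+\ell_0(g)}p^b_{f,g}.
\end{equation}
Finally let $j\geq1$. If $g_j\geq g_{j+1}$ then $c_gT_j=qc_g$ by \cite[Theorem 6.6]{Lu03}. A comparison of dimensions gives
\begin{equation}\label{eq:descent}
\mT_N(T_j+q^{-1})=\operatorname{span}\{c_g\mid g_j\geq g_{j+1}\}.
\end{equation}

\subsection{Relative Kazhdan--Lusztig polynomials}\label{sec:relative}
We write $ux$ for the concatenation of $u\in I^N$ and $x\in I^n$. By \eqref{eq:length}, the number $\ell(ux)-\ell(u)$ depends only on $x$ and the weight of $u$. Therefore $c_u\otimes e_x$ equals $e_{ux}$ plus an $\cA_{<0}$-combination of shorter words. These vectors thus form a basis of $\mT_{N+n}$, on which the bar involution is unitriangular.

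\begin{definition}
The \emph{relative Kazhdan--Lusztig polynomials} are defined by
\begin{equation}\label{eq:relative}
c^b_{uy}=\sum_{u'\in I^N,\;x\in I^n}h^b_{u'|x,\,u|y}\;c^b_{u'}\otimes e_x .
\end{equation}
\end{definition}
We have $h^b_{u|y,\,u|y}=1$, and all the others lie in $\cA_{<0}$. For $N=0$ we recover $p^b_{x,y}$. The following lemma (see Section~\ref{app:compare} for the proof) identifies them with the polynomials from \cite{Geck} for the parabolic subgroup $W_N\subset W_{N+n}$.

\begin{lemma}\label{lem:compare}
Fix $x\in I^n$ and a weight $\nu$, and let $z$ run through the words in $I^N$ of weight $\nu$. There is an element $d\in W_{N+n}$, shortest in $dW_N$, such that $\widehat{zx}=d\hat z$ for all $z$. If $uy$ has the same weight as the words $zx$, then
\[
\sum_{w\in W_N}p^b_{dw,\,\widehat{uy}}\;T_w=\sum_z h^b_{z|x,\,u|y}\;c_{\hat z}.
\]
\end{lemma}

\section{Coideal subalgebras and the bar involution}

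\subsection{The coideal generators}
For an integer $i$ with $|i|<m$ let $(i^-,i^+)$ be the pair of neighbouring letters $(i,i+1)$, $(-1,1)$ or $(i-1,i)$, according to whether $i>0$, $i=0$ or $i<0$. Define operators on $V$ by
\[
E_ie_{i^+}=e_{i^-},\qquad F_ie_{i^-}=e_{i^+},\qquad K_ie_{i^{\pm}}=q^{\mp1}e_{i^{\pm}}.
\]
The other basis vectors are killed by $E_i$ and $F_i$ and fixed by $K_i$. These operators act on $\mT_N$ through the comultiplication
\[
E_i\mapsto E_i\otimes K_i+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+K_i^{-1}\otimes F_i,\qquad K_i\mapsto K_i\otimes K_i .
\]

\begin{definition}
Put $\beta_b=(v^b-v^{-b})/(q-q^{-1})$. The \emph{coideal generators} are the following operators on $\mT^b_N$:
\[
B_i=E_i+F_{-i}K_i\quad(i\neq0),\qquad B_0=E_0+q^{-1}F_0K_0+\beta_bK_0,\qquad D_i=K_iK_{-i}^{-1}.
\]
A \emph{submodule} of $\mT_N^b$ is a subspace $Y$ stable under them. A \emph{morphism} $Y\to\mT^{b'}_{N'}$ is a linear map commuting with them.
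\end{definition}

Up to conventions these are the generators from \cite{ES} for $b=0$, and from \cite{BWW} in general. On a word of weight $\mu$, the operator $D_i$ acts by $q^{\mu_{|i^-|}-\mu_{|i^+|}}$. On $\mT_0^b=\mK$ we have $B_i=\delta_{i,0}\beta_b$ and $D_i=1$. The coideal property says that on $\mT^b_{N+1}=\mT^b_N\otimes V$
\begin{equation}\label{eq:coideal}
B_i=B_i\otimes K_i+1\otimes E_i+q^{-\delta_{i,0}}D_i\otimes F_{-i}K_i,\qquad D_i=D_i\otimes D_i.
\end{equation}
The parameter $b$ enters here only through the first factor. So if $Y$ is a submodule and $\phi$ is a morphism, then $Y\otimes V$ is a submodule and $\phi\otimes1$ is a morphism, even if $b'\neq b$.

The next lemma is known, \cite{BWW}. We verify it in our conventions in Section~\ref{app:commute}.

\begin{lemma}\label{lem:commute}
The $B_i$ and $D_i$ commute with the action of $\mH^b_N$, and the $B_i$ commute with the bar involution.
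\end{lemma}

\subsection{Tensoring with the natural representation}
As in \cite{ES} and \cite{BW}, the coideal generators determine the bar involution. We need this in a functorial form.

\begin{prop}\label{prop:functor}
Let $Y\subset\mT^b_N$ be a bar-stable submodule. Then $Y\otimes V^{\otimes n}$ is bar-stable for all $n$. If a morphism $\phi:Y\to\mT^{b'}_{N'}$ commutes with the bar involutions, then so does $\phi\otimes1$ on $Y\otimes V^{\otimes n}$.
\end{prop}
\begin{proof}
By induction we can assume $n=1$. For the first claim alone take $\phi=0$. Consider the subspace
\[
\mathcal S=\big\{\zeta\in Y\otimes V\;\big|\;\overline\zeta\in Y\otimes V\text{ and }(\phi\otimes1)(\overline\zeta)=\overline{(\phi\otimes1)(\zeta)}\big\}.
\]
It is stable under all $B_i$ by Lemma~\ref{lem:commute}. The map $\eta\mapsto\eta\otimes e_m$ is $\mH_N$-linear and preserves sorted words, so it commutes with the bar involutions. The same holds for $N'$, and thus $Y\otimes e_m\subset\mathcal S$. By \eqref{eq:coideal} we have
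\[
B_i(\eta\otimes e_{i^+})=q^{-1}B_i\eta\otimes e_{i^+}+\eta\otimes e_{i^-}.
\]
Hence $Y\otimes e_{i^+}\subset\mathcal S$ implies $Y\otimes e_{i^-}\subset\mathcal S$. Descending through the alphabet gives $\mathcal S=Y\otimes V$.
\end{proof}

We obtain a version of Geck's theorem on the induction of cells, \cite{Geck}.

\begin{prop}\label{prop:induce}
Suppose the $c_u$ for $u\in\Sigma\subset I^N$ span a submodule $Y$. Then $Y\otimes V^{\otimes n}$ is spanned by the $c_{uy}$ with $u\in\Sigma$ and $y\in I^n$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:functor} the bar involution descends to $\mT_{N+n}/(Y\otimes V^{\otimes n})$. It is unitriangular on the basis $c_{u'}\otimes e_x$, $u'\notin\Sigma$, of this quotient. For $u\in\Sigma$, the image of $c_{uy}$ is bar-invariant and has coefficients in $\cA_{<0}$ by \eqref{eq:relative}. It vanishes by Lemma~\ref{lem:unique}. The claim follows by comparing dimensions.
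\end{proof}

\section{The Shift Theorem}

\subsection{The contraction map}
Fix $b\in\mR$. For $0\leq j\leq m$ let $u_j=(-j,\ldots,-1,j+1,\ldots,m)\in W_m$. Put
\[
r=r(b)=\#\{j\in\{0,\ldots,m-1\}\mid ja<b\}.
\]
We call $b$ \emph{critical} if $b\in\{0,a,\ldots,(m-1)a\}$. In this case $b=ra$ and $r<m$.

\begin{definition}\label{def:psi}
For $z\in I^m$ set
\begin{align*}
\psi_b(z)&=\begin{cases}Q^{\ell_0(z)-r}(-q^{-1})^{\ell_1(z)-\ell_1(u_r)}&\text{if $z\in W_m$ and $z_1,\ldots,z_r<0$},\\0&\text{otherwise,}\end{cases}\\
\epsilon_b(z)&=\begin{cases}1&\text{if }z=u_r,\\(-1)^r&\text{if $b$ is critical and }z=u_{r+1},\\0&\text{otherwise.}\end{cases}
\end{align*}
The \emph{contraction map} is
\[
\Psi:\mT^b_{m+n}\longrightarrow\mT^{b+a}_n,\qquad e_{zx}\longmapsto\psi_b(z)\,e_x .
\]
A word $g$ with at least $r$ letters is \emph{admissible}, unless $r\geq1$ and we have both $g_1<\cdots<g_r$ and $g_r>0$. Let $X_n\subset\mT^b_{m+n}$ be the span of the $c_g$ with $g$ admissible.
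\end{definition}

Note that $u_r$ and $u_{r+1}$ are admissible.

\begin{theorem}[The Shift Theorem]\label{thm:shift}
Let $b\in\mR$ and $n\geq0$.
\begin{enumerate}[(1)]
\item The space $X_n$ is a submodule, and $X_n=X_0\otimes V^{\otimes n}$.
\item The restriction of $\Psi$ to $X_n$ is a morphism.
\item For admissible $z\in I^m$ and all $y\in I^n$ we have $\Psi(c^b_{zy})=\epsilon_b(z)\,c^{b+a}_y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:Y} below and Proposition~\ref{prop:induce}. By Propositions~\ref{prop:phi} and~\ref{prop:divide} below, $\Psi$ restricted to $X_0$ is a morphism which commutes with the bar involutions. By \eqref{eq:coideal} and Proposition~\ref{prop:functor} the same is true on $X_n$. This proves (2), and it shows that $\Psi(c_{zy}^b)$ is bar-invariant. By Lemma~\ref{lem:degree} below,
\[
\Psi(c^b_{zy})=\sum_{z',x}\psi_b(z')\,p^b_{z'x,\,zy}\,e_x\;\in\;\epsilon_b(z)e_y+\sum_x\cA_{<0}e_x .
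\]
Now (3) follows from Lemma~\ref{lem:unique}.
\end{proof}

\subsection{A one-dimensional representation}
Let $\varepsilon$ be the character of $\mH^b_N$ with $\varepsilon(T_0)=Q$ and $\varepsilon(T_j)=-q^{-1}$ for $j\geq1$. It commutes with the bar involutions. Put
\[
\theta_j=Q(-q^{-1})^{j-1}=(-1)^{j-1}v^{b-(j-1)a}.
\]
For $J\subset\{1,\ldots,N\}$ let $w_J\in W_N$ be the increasing word whose negative letters are the $-j$ with $j\in J$. These are the shortest representatives of the cosets $w\mathfrak S_N$. We have $\ell_0(w_J)=|J|$ and $\ell_1(w_J)=\sum_{j\in J}(j-1)$, and so
\begin{equation}\label{eq:eps}
\varepsilon(T_{w_Jt})=(-q^{-1})^{\ell(t)}\prod_{j\in J}\theta_j\qquad\text{for }t\in\mathfrak S_N .
\end{equation}

\begin{lemma}\label{lem:degree}
For all $z\in I^m$ we have $\psi_b(z)\in\epsilon_b(z)+\cA_{<0}$.
\end{lemma}
\begin{proof}
If $\psi_b(z)\neq0$ then $\psi_b(z)=\varepsilon(T_z)/\varepsilon(T_{u_r})$. The degree of $\theta_j$ is positive for $j\leq r$, zero for $j=r+1$ if $b$ is critical, and negative otherwise. By \eqref{eq:eps}, the degree of $\varepsilon(T_z)$ is therefore maximal exactly at $u_r$ and, for critical $b$, also at $u_{r+1}$. In the latter case $\psi_b(u_{r+1})=\theta_{r+1}=(-1)^r$.
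\end{proof}

Call a linear form $\lambda$ on $\mT_N$ \emph{$\varepsilon$-linear} if $\lambda(\eta h)=\varepsilon(h)\lambda(\eta)$ for all $h\in\mH_N$. Such a form is determined by its values on sorted words. It vanishes on a sorted word $f$ with $f_j=f_{j+1}$, since then $e_fT_j=qe_f$. Its values on the strictly increasing sorted words are arbitrary, since these generate free modules.

\begin{prop}\label{prop:phi}
Define $\phi:\mT^b_m\to\mT_0^{b+a}=\mK$ by $\phi(e_z)=\varepsilon(T_z)$ for $z\in W_m$ and $\phi(e_z)=0$ otherwise. Then $\phi$ is a morphism, and it commutes with the bar involutions.
\end{prop}
\begin{proof}
The only strictly increasing sorted word is $u_0$, and $\phi$ is the $\varepsilon$-linear form with $\phi(e_{u_0})=1$. So it commutes with the bar involutions. It is supported on the weight $(1,\ldots,1)$, hence $\phi D_i=\phi$. By Lemma~\ref{lem:commute} the form $\phi B_i$ is $\varepsilon$-linear, so it equals $\phi(B_ie_{u_0})\,\phi$. For $i\neq0$ this is zero, since $B_i$ changes the weight. Finally $B_0e_{u_0}=e_{u_1}+q^{-1}\beta_be_{u_0}$ and $Q+q^{-1}\beta_b=\beta_{b+a}$.
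\end{proof}

\subsection{The admissible submodule}
Let $Z=\sum_{j=1}^{r-1}\mT_r(T_j+q^{-1})$. For a strictly increasing sorted word $f\in I^r$ put
\[
\omega_f=\sum_{J\subset\{1,\ldots,r\}}\Big(\prod_{j\notin J}\theta_j^{-1}\Big)e_{fw_J}\;\in\;\mT_r ,
\]
where the product runs over $j\in\{1,\ldots,r\}\setminus J$.

\begin{prop}\label{prop:Y}
The span $Y$ of the $c_g$ with $g\in I^r$ admissible is a submodule of $\mT_r^b$, and $Y=Z+\sum_f\mK\omega_f$.
\end{prop}
\begin{proof}
We can assume $r\geq1$. By Lemma~\ref{lem:commute} and \eqref{eq:descent}, $Z$ is a submodule, spanned by the $c_g$ with $g$ not strictly increasing. We have $\eta T_j\equiv-q^{-1}\eta$ modulo $Z$ for all $\eta$ and all $j\geq1$. Hence
\begin{equation}\label{eq:wedge}
e_{gs_j}\equiv-q^{-1}e_g\ \text{ if }g_j<g_{j+1},\qquad e_g\equiv0\ \text{ if }g_j=g_{j+1}.
\end{equation}
So the $e_g$ with $g$ strictly increasing form a basis of $\mT_r/Z$, and the bar involution is unitriangular on this basis.

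Let $\Omega=\{\eta\in\mT_r\mid\eta h=\varepsilon(h)\eta\text{ for all }h\in\mH_r\}$. This is a bar-stable submodule by Lemma~\ref{lem:commute}. The $T_j$ act on $\mT_r$ by symmetric matrices, so the standard bilinear form identifies $\Omega$ with the space of $\varepsilon$-linear forms. Thus $\Omega$ has the basis $\sum_{w\in W_r}\varepsilon(T_w)e_{fw}$, with $f$ strictly increasing and sorted. By \eqref{eq:eps} and \eqref{eq:wedge} this vector is congruent modulo $Z$ to
\[
\theta_1\cdots\theta_r\Big(\sum_{t\in\mathfrak S_r}q^{-2\ell(t)}\Big)\,\omega_f .
\]
Therefore $Z+\sum_f\mK\omega_f=Z+\Omega$ is a submodule. Since distinct $f$ have distinct weights, the line through $\omega_f$ in $\mT_r/Z$ is bar-stable.

The longest word occurring in $\omega_f$ is $g=(-f_r,\ldots,-f_1)$, with coefficient $1$. By unitriangularity, $\omega_f$ is bar-invariant modulo $Z$. Its other coefficients lie in $\cA_{<0}$, because $\theta_1,\ldots,\theta_r$ have positive degree. By \eqref{eq:wedge} and Lemma~\ref{lem:unique} we get $\omega_f\equiv c_g$ modulo $Z$. The words $g$ arising in this way are exactly the admissible strictly increasing words, and the claim follows.
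\end{proof}

\begin{prop}\label{prop:divide}
On $X_0$ we have $\phi=\Theta\cdot\Psi$, with the non-zero bar-invariant scalar $\Theta=\prod_{j=1}^r(\theta_j+\theta_j^{-1})$.
\end{prop}
\begin{proof}
We have $X_0=Y\otimes V^{\otimes(m-r)}$ by Propositions~\ref{prop:Y} and~\ref{prop:induce}. The form $\Psi$ equals $\phi/\varepsilon(T_{u_r})$ on the words whose first $r$ letters are negative, and it is zero on the other words. For $1\leq j<r$ the spans of both sets of words are stable under $T_j$. Hence $\phi$ and $\Psi$ both vanish on $Z\otimes V^{\otimes(m-r)}$.

It remains to evaluate them on $\omega_f\otimes e_x$. If $fx\notin W_m$ then both give zero. Otherwise $w=fx$ is shortest in $wW_r$, and the word $(fw_J)x$ is the product $ww_J$. By \eqref{eq:eps},
\[
\phi(\omega_f\otimes e_x)=\varepsilon(T_w)\sum_J\prod_{j\in J}\theta_j\prod_{j\notin J}\theta_j^{-1}=\varepsilon(T_w)\,\Theta .
\]
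Only $J=\{1,\ldots,r\}$ contributes to $\Psi$. Since $\varepsilon(T_{u_r})=\theta_1\cdots\theta_r$, we obtain $\Psi(\omega_f\otimes e_x)=\varepsilon(T_w)$.
\end{proof}

\section{Kazhdan--Lusztig polynomials with unequal parameters}

\subsection{The recursion}
Theorem~\ref{thm:A} is the case $m=n$ and $N=0$ of the second formula below.

\begin{corollary}\label{cor:rec}
For $x,y\in I^n$ and $u,u'\in I^N$ we have, with $r=r(b)$,
\[
p^{b+a}_{x,y}=\sum_{z\in I^m}\psi_b(z)\,p^b_{zx,\,u_ry},\qquad
h^{b+a}_{u'|x,\,u|y}=\sum_{z\in I^m}\epsilon_b(z)\,h^b_{zu'|x,\;u_ru|y}.
\]
\end{corollary}
\begin{proof}
The first formula is the equality $\Psi(c^b_{u_ry})=c_y^{b+a}$. For the second consider
\[
c^b_{u_ruy}=\sum_{z,u',x}h^b_{zu'|x,\;u_ru|y}\;c^b_{zu'}\otimes e_x .
\]
This vector lies in $X_{N+n}=X_N\otimes V^{\otimes n}$, so only admissible $z$ occur. Now apply $\Psi$ and use Theorem~\ref{thm:shift}(3) on both sides.
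\end{proof}

\begin{ex}
Let $m=n=2$ and $a=b=1$, so that $r=1$ and $b$ is critical. Take $x=s_0=(-1,2)$ and $y=s_0s_1s_0=(-2,-1)$. Applying the operators $B_i$ one computes, modulo the span of the $c_g$ with $g_1\geq g_2$,
\[
c_{u_1,-2,-1}\equiv c_{u_1,-2}\otimes(e_{-1}+v^{-2}e_1)+(v^{-3}c_{u_1}+v^{-1}c_{u_2})\otimes(e_{-1}+v^{-2}e_1)\otimes e_2 .
\]
Hence $h^1_{u_1|x,\,u_1|y}=v^{-3}$ and $h^1_{u_2|x,\,u_1|y}=v^{-1}$, and Corollary~\ref{cor:rec} gives $p^2_{x,y}=v^{-3}-v^{-1}$. This agrees with the value $Q^{-1}(q^{-1}-q)$ for the dihedral group with $Q=v^2$, the well-known example of a negative coefficient.
\end{ex}

\begin{remark}
The action of the coideal generators obeys the same recursion. Write $B_ic^b_y=\sum_x\kappa^b_{i;x,y}c_x^b$. Then Theorem~\ref{thm:shift} gives
\[
\kappa^{b+a}_{i;x,y}=\sum_z\epsilon_b(z)\,\kappa^b_{i;zx,u_ry}.
\]
Let $m=n$ and $b>0$. On $\mH_n\subset\mT_n$, left multiplication by $c_{s_i}$ is $B_{-i}B_i$ for $i\geq1$, and it is $B_0-\beta_{b-a}$ for $i=0$, as one checks on $e_{u_0}$. So the recursion also computes the $W$-graph.
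\end{remark}

\subsection{Iteration and periodicity}
Let $k\geq1$. We write words $\bz\in I^{km}$ as concatenations $z^0z^1\cdots z^{k-1}$ of words in $I^m$, and put
\[
\psi(\bz)=\prod_{j=0}^{k-1}\psi_{b+ja}(z^j),\qquad\epsilon(\bz)=\prod_{j=0}^{k-1}\epsilon_{b+ja}(z^j),
\]
\[
\bu=u_{r(b)}\,u_{r(b+a)}\cdots u_{r(b+(k-1)a)} .
\]

\begin{theorem}[Reduction of the parameter]\label{thm:iterate}
For all $x,y\in I^n$ we have
\[
p^{b+ka}_{x,y}=\sum_{\bz}\psi(\bz)\,p^b_{\bz x,\,\bu y}=\sum_{\bz}\epsilon(\bz)\,h^b_{\bz|x,\,\bu|y}.
\]
\end{theorem}
\begin{proof}
Apply each formula of Corollary~\ref{cor:rec} successively for the parameters $b+(k-1)a,\ldots,b+a,b$. Each step adds a block of $m$ letters on the left.
\end{proof}

For $a=1$, $b=0$ and $m=n$ the first equality is Theorem~\ref{thm:B}, by Remark~\ref{rem:typeD} and Lemma~\ref{lem:degree}.

\begin{theorem}[Periodicity]\label{thm:period}
Let $\mathcal P(b)$ be the set of all $\pm h^b_{u'|x,\,u|y}$, for all $m$, $N$ and $n$. Then $\mathcal P(-b)=\mathcal P(b)$. If $b\notin a\mZ$ then $\mathcal P(b+a)=\mathcal P(b)$.
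\end{theorem}
\begin{proof}
The first equality follows from \eqref{eq:sign}. If $b\notin a\mZ$ then $b$ is not critical, so $\mathcal P(b+a)\subset\mathcal P(b)$ by Corollary~\ref{cor:rec}. The same inclusion for $-b-a$ gives $\mathcal P(b)=\mathcal P(-b)\subset\mathcal P(-b-a)=\mathcal P(b+a)$.
\end{proof}

\section{Geometric interpretation}

\subsection{Flag varieties}
We treat two settings simultaneously. In each we have a group $G_M$, a variety $\cF_M=G_M/B$ with an involution $\sigma$, and a group $\widetilde W_M\supset W_M$ labelling the Schubert cells.
\begin{itemize}
\item[(D)] Here $(a,b)=(1,0)$ and $G_M=\mathrm O_{2M}(\mC)$. The variety $\cF_M$ consists of the complete isotropic flags and has two components. We have $\widetilde W_M=W_M$ and $\sigma=\mathrm{id}$.
\item[(A)] Here $(a,b)=(2,1)$ and $G_M=\mathrm{GL}_{2M}(\mC)$. The variety $\cF_M$ consists of the complete flags. The involution $\sigma$ takes perpendicular spaces for the standard symplectic form. The group $\widetilde W_M$ is the symmetric group on $\{\pm1,\ldots,\pm M\}$, and $W_M$ is its subgroup of $\sigma$-fixed points.
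\end{itemize}
The cell of $w\in W_M$ has dimension $L(w)=a\ell_1(w)+b\ell_0(w)$. For $w\in\widetilde W_M$ let $\IC_w$ be the simple perverse sheaf attached to its cell. If $w\in W_M$ we make it $\sigma$-equivariant such that $\sigma$ acts trivially on the stalk at $w$. By \cite{KL} and Remark~\ref{rem:typeD} in setting (D), and by \cite[\S8]{Lu83} in setting (A), we have for $w',w\in W_M$
\begin{equation}\label{eq:stalk}
p^b_{w',w}=\sum_i\tr\big(\sigma,\mathcal H_{w'}^{-L(w')-i}(\IC_w)\big)\,v^{-i}.
\end{equation}

Let $N\geq1$, and let $P\subset G_{N+n}$ be the standard parabolic subgroup with $P/B=\cF_N$ which corresponds to $\widetilde W_N\subset\widetilde W_{N+n}$. Suppose $d\in W_{N+n}$ is shortest in $dW_N$. Then it is also shortest in $d\widetilde W_N$. Translation by $d$ defines a $\sigma$-equivariant embedding
\[
\iota_d:\cF_N\longrightarrow\cF_{N+n},
\]
whose image is the fibre $dP/B$ of the projection to $G_{N+n}/P$. The preimage of the cell of $dw$ is the cell of $w$, for all $w\in\widetilde W_N$.

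\begin{definition}
Let $zx$ and $uy$ be words of the same weight, with $z,u\in I^N$, and let $d$ be as in Lemma~\ref{lem:compare}. The \emph{multiplicity spaces} are
\[
\sM^i(z|x,\,u|y)=\operatorname{Hom}\big(\IC_{\hat z},\;{}^p\mathcal H^{-L(d)-i}(\iota_d^*\IC_{\widehat{uy}})\big).
\]
They carry an action of $\sigma$.
\end{definition}

The following is the argument of \cite{GH}, with $\sigma$ taken into account.

\begin{prop}\label{prop:geo}
In both settings $h^b_{z|x,\,u|y}=\sum_i\tr\big(\sigma,\sM^i(z|x,\,u|y)\big)v^{-i}$.
\end{prop}
\begin{proof}
Choose a cocharacter which is central in the Levi subgroup of $P$ and contracts the opposite unipotent radical $U^-$. Its conjugate by $d$ acts trivially on $dP/B$, and it contracts the open neighbourhood $dU^-P/B$ onto $dP/B$. So $\iota_d^*$ is a hyperbolic localization functor. By Braden's theorem, \cite[Theorem 2]{Braden}, the hyperbolic localization of an intersection cohomology complex is a direct sum of shifted intersection cohomology complexes. Since $\mathcal E=\iota_d^*\IC_{\widehat{uy}}$ is constructible along the Schubert cells, we get
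\[
\mathcal E\cong\bigoplus_i{}^p\mathcal H^{-L(d)-i}(\mathcal E)[L(d)+i],\qquad
{}^p\mathcal H^{-L(d)-i}(\mathcal E)=\bigoplus_{w\in\widetilde W_N}\sM^i_w\otimes\IC_w
\]
for certain vector spaces $\sM^i_w$. The second decomposition is canonical. By the first, the stalk cohomology of $\mathcal E$ at $w'\in W_N$ has a $\sigma$-stable filtration whose subquotients are the stalks of the shifted perverse cohomology sheaves. The summands with $w\notin W_N$ are swapped in pairs by $\sigma$ and do not contribute to its trace. Applying \eqref{eq:stalk} on both varieties, and using $L(dw')=L(d)+L(w')$, we obtain
\[
p^b_{dw',\,\widehat{uy}}=\sum_{w\in W_N}\Big(\sum_i\tr(\sigma,\sM^i_w)\,v^{-i}\Big)p^b_{w',w}.
\]
Multiply by $T_{w'}$, sum over $w'\in W_N$, and compare the coefficient of $c_{\hat z}$ with Lemma~\ref{lem:compare}.
\end{proof}

\subsection{The main theorem}
Let $m=n\geq1$, $k\geq1$ and $N=kn$. We put $u_j=u_n$ for $j>n$. For a subset $J\subset\{0,\ldots,\min(k,n)-1\}$ define
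\[
\bu_J=z^0z^1\cdots z^{k-1},\qquad\text{where}\quad z^j=\begin{cases}u_{j+1}&\text{if }j\in J,\\u_j&\text{otherwise,}\end{cases}
\]
and let $\mathbf u^+=u_1u_2\cdots u_k$.

\begin{theorem}[Geometric interpretation]\label{thm:geo}
Let $x,y\in W_n$.
\begin{enumerate}[(1)]
\item For the parameters $(1,k)$ we have, with the multiplicity spaces of setting {\rm(D)},
\[
p^k_{x,y}=\sum_i\sum_J(-1)^{\sum_{j\in J}j}\,\dim\sM^i(\bu_J|x,\,\bu_\emptyset|y)\;v^{-i}.
\]
Only the subsets with $|J|\equiv\ell_0(x)+\ell_0(y)\bmod2$ contribute.
\item For the parameters $(2,2k+1)$ we have, with the multiplicity spaces of setting {\rm(A)},
\[
p^{2k+1}_{x,y}=\sum_i\tr\big(\sigma,\sM^i(\bu^+|x,\,\bu^+|y)\big)\,v^{-i}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We combine the second equality of Theorem~\ref{thm:iterate} with Proposition~\ref{prop:geo}.

In setting (D) we have $r(j)=\min(j,n)$ for $j\geq0$, and $j$ is critical exactly if $j<n$. Hence $\bu=\bu_\emptyset$. The words with $\epsilon(\bz)\neq0$ are the $\bu_J$, and $\epsilon(\bu_J)=\prod_{j\in J}(-1)^j$. We have $\ell_0(\bu_J)=\ell_0(\bu_\emptyset)+|J|$. If the parity condition fails, then $\widehat{\bu_Jx}$ and $\widehat{\bu_\emptyset y}$ lie on different components of $\cF_{N+n}$, and the multiplicity space is zero.

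In setting (A) none of the parameters $2j+1$ is critical, and $r(2j+1)=\min(j+1,n)$. So $\bu=\bu^+$, and this is the only word with $\epsilon(\bz)\neq0$.
\end{proof}

Scaling $(a,b)$ only rescales $v$. Together with \eqref{eq:stalk} and \eqref{eq:sign}, the theorem therefore covers all ratios $b/a\in\frac12\mZ$.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}
Let $f$ be a word of weight $\mu$, and divide the positive integers into consecutive blocks of sizes $\mu_1,\ldots,\mu_m$. The \emph{signed position} of a letter is its position, multiplied by its sign. The element $\hat f^{-1}$ sends the $j$-th block to the signed positions of the letters $\pm j$ in $f$. It is decreasing on each block, because all simple reflections in $\mathfrak S_\mu$ are left descents of $\hat f$.

Now take $f=zx$. The signed positions belonging to $z$ lie in $[-N,N]$, and those belonging to $x$ lie outside. So in the $j$-th block, the letters of $z$ correspond to an interval of size $\nu_j$. This interval, and the last $n$ letters of $\hat f$, depend only on $x$ and $\nu$. Let $d$ have these last $n$ letters, and let it map $1,\ldots,N$ increasingly onto the union of the intervals. Then $d$ is shortest in $dW_N$ and $\widehat{zx}=d\hat z$. Moreover, conjugation by $d$ sends the simple reflections of $\mathfrak S_\nu$ to simple reflections of $\mathfrak S_\mu$. By \eqref{eq:embed} this implies
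\[
p^b_{dt\hat z,\,\widehat{uy}}=q^{-\ell(t)}p^b_{zx,\,uy}\qquad\text{for }t\in\mathfrak S_\nu .
\]
Taking the coefficient of $e_x$ in \eqref{eq:relative} gives $\sum_zp^b_{zx,\,uy}e_z=\sum_zh^b_{z|x,\,u|y}c_z$. The lemma follows by applying the embedding \eqref{eq:embed} for the weight $\nu$.\qed

\subsection{Proof of Lemma~\ref{lem:commute}}\label{app:commute}
The operators $E_i,F_i,K_i$ commute with $T_j$ for $j\geq1$ by Jimbo's duality, \cite{Jimbo}. The $D_i$ are scalar on weight spaces, so they commute with $T_0$. By \eqref{eq:coideal} it is enough to check that $B_i$ commutes with $T_0$ for $N=1$. For $i\neq0$, the operator $B_i$ sends $e_{\pm i^+}$ to $e_{\pm i^-}$ and kills the other basis vectors, so it commutes with $T_0$. The operator $B_0$ equals $T_0+q^{-1}\beta_b$ on the span of $e_1$ and $e_{-1}$, and it equals $\beta_b$ on the other basis vectors.

Since $B_i$ is $\mH_N$-linear, it remains to show that $B_ie_f$ is bar-invariant for sorted $f$. Write $[l]=(q^l-q^{-l})/(q-q^{-1})$. Let $C$ be the Kazhdan--Lusztig element of the longest permutation of the positions $t+1,\ldots,t+l$. If $\eta$ is bar-invariant and $\eta T_j=q\eta$ for $t+1<j<t+l$, then
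\begin{equation}\label{eq:sym}
\eta\sum_{j=1}^lq^{j-l}\,T_{t+1}T_{t+2}\cdots T_{t+j-1}=\frac{\eta\,C}{[1][2]\cdots[l-1]}
\end{equation}
is bar-invariant.

\emph{Case $i>0$.} Here $B_ie_f=E_ie_f$. This is zero if the letter $i+1$ does not occur. Otherwise let it occupy the positions $t+1,\ldots,t+l$. Lowering its first occurrence gives a sorted word $f'$, and $E_ie_f$ is the vector \eqref{eq:sym} for $\eta=e_{f'}$.

\emph{Case $i<0$.} Here $B_ie_f=F_{-i}e_f$. We raise the last occurrence of the letter $-i$ and use the mirror image of \eqref{eq:sym}.

\emph{Case $i=0$.} Let the letter $1$ occur $l$ times. Then $B_0e_f=E_0e_f+q^{-l}\beta_be_f$, which is bar-invariant if $l=0$. Otherwise take $t=0$ and the bar-invariant vector $\eta=e_f(T_0+Q^{-1})$. Then \eqref{eq:sym} equals $E_0e_f+Q^{-1}[l]e_f$. It differs from $B_0e_f$ by
\[
\big(q^{-l}\beta_b-Q^{-1}[l]\big)e_f=\beta_{b-la}\,e_f,
\]
which is bar-invariant as well.\qed

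\end{document}
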